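\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\n{{\mathfrak n}}
\newcommand\m{{\mathfrak m}}
\newcommand\p{{\mathfrak p}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fo{{\mathfrak o}}
\newcommand\ft{{\mathfrak t}}
\newcommand\fT{{\mathfrak T}}
\newcommand\fL{{\mathfrak L}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\av{\alpha^\vee}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand\eps{\varepsilon}
\newcommand\saw[1]{(\!(#1)\!)}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\sgn{sgn}
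\DeclareMathOperator\Res{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Affine Lie algebras and quantization of \\
isomonodromic deformations \\ with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We shall quantize the isomonodromic deformations of rational connections
with values in any simple Lie algebra.
The irregular types are arbitrary: they may be ramified,
and their leading terms need not be regular.
The quantum Hamiltonians of the irregular times are universal elements of
the enveloping algebra of an affine Lie algebra.
They exist at every non-critical level,
and the resulting Schr\"odinger operators commute up to central terms.
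We shall also prove that these operators are invariant under
Kuroki's quantized birational action of the affine Weyl group.
In particular we obtain quantum Painlev\'e hierarchies
with B\"acklund symmetry for every generalized Cartan matrix of affine type.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The subject of this article is the canonical quantization of
isomonodromic deformations together with their B\"acklund transformations.
Kuroki \cite{Ku} quantized the discrete part of this structure.
He showed that non-integral powers of Chevalley generators define
Weyl group actions on skew fields,
whose classical limits are the birational actions of Noumi and Yamada \cite{NY}.
His construction involves no Hamiltonians,
and so leaves open which quantum flows have these symmetries.
We shall construct the quantum flows for connections with arbitrary singularities,
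and prove that his action, in the affine case with $q=1$, preserves them.

By a quantization of a Hamiltonian system with several times $t_j$
we mean a family of operators
\[
 D_j=\hbar\,\partial/\partial t_j+H_j ,
\]
where the $H_j$ belong to a non-commutative deformation of the algebra of
functions on the phase space.
The Heisenberg equations defined by the $D_j$ must be compatible,
and must reduce to the given system at $\hbar=0$.
The difficulty lies in the compatibility,
which an arbitrary ordering of the classical Hamiltonians destroys.

Sections \ref{sec:loop} and \ref{sec:module} contain preparatory results on
irregular types and on a module attached to them.
The main theorems are proved in Sections \ref{sec:local}--\ref{sec:weyl}.

\subsection{Quantum Hamiltonians of irregular times}

The times of an isomonodromic deformation are the positions of the poles and
the coefficients of the irregular types \cite{JMU}.
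Reshetikhin \cite{Re} and Harnad \cite{Ha} showed that
the Knizhnik--Zamolodchikov (KZ) equations quantize the motion of simple poles.
For the motion of poles of higher order, see \cite{Re,FR},
and for the quantization of the local phase spaces, see \cite{CFRW}.

The irregular times have been quantized in special cases.
For a double pole one obtains the Casimir connection and the dynamical equations
\cite{FMTV,MTL,Bo1}.
Confluent KZ equations were constructed for $\mathfrak{sl}_2$ in \cite{JNS}
and for $\mathfrak{sl}_N$ with Poincar\'e rank two in \cite{NS};
see also \cite{GMR}.
Rembado \cite{Rem} and Yamakawa \cite{Ya} quantized the simply-laced systems.
The work closest to ours is that of Fedorov \cite{Fe},
who treated unramified types with regular leading term
by means of Wakimoto modules.
These modules require a Borel subalgebra containing the irregular type,
which in general does not exist in the ramified case.
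As far as we know, no construction for general irregular types was available.

Let $\g$ be a simple Lie algebra and
$Q$ an arbitrary irregular type with values in $\g$.
Let $T$ be its space of admissible deformations.
We attach to $T$ a subalgebra $\m$ of a loop algebra,
on which each $Q\in T$ defines a character $\chi_Q$.
Let $U$ be the enveloping algebra of the affine Lie algebra at
a non-critical level.
In Section \ref{sec:local} we shall prove the following
(Theorem \ref{th:local}):
\begin{enumerate}
\item For each direction $X$ in $T$ there is $H_X\in\C[T]\otimes U$ such that,
 in every $U$-module, $\hbar\partial_X+H_X$ preserves the $Q$-dependent vectors
 on which $\m$ acts by $\chi_Q$.
\item With a natural normalization, these operators are unique and commute,
 both up to Casimir elements of the exponent of formal monodromy.
\end{enumerate}
The proof contracts the affine Lie algebra to the semidirect product of
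a smaller current algebra and a Heisenberg algebra.
The grading of the contracted algebra is inner at non-critical level,
and this removes all obstructions.

The subalgebra $\m$ is the loop analogue of a subgroup in
Yu's construction of supercuspidal representations \cite{Yu},
and the passage to the centralizer of $Q$ is modelled on
the Hecke algebra isomorphisms of Howe and Moy \cite{HM}.
The use of a filtration to compute Whittaker cohomology follows \cite{GG}.

\subsection{Quantum isomonodromic systems and their symmetries}

Quantum Painlev\'e systems with affine Weyl group symmetry were constructed
by Nagoya for the types $A^{(1)}_l$ and $C^{(1)}_l$ \cite{N1,N2}.
He also realized the symmetries of the quantum Painlev\'e equations by
fractional calculus \cite{N3}.
Classically, systems with such symmetry arise for all affine types from
the Drinfeld--Sokolov hierarchies \cite{No}.

Consider connections on the trivial bundle over the Riemann sphere,
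possibly twisted by a diagram automorphism.
They have any number of poles with arbitrary irregular types,
and a simple pole at $\infty$.
(The pole at $\infty$ can be removed; see Remark \ref{rem:nopole}.)
In Sections \ref{sec:global} and \ref{sec:weyl} we shall prove the following:
\begin{enumerate}
\item There are operators $D_j$ for all the isomonodromic times.
 They commute up to central terms, and their classical limit is
 the deformation of Jimbo, Miwa, and Ueno (Theorem \ref{th:global}).
\item Non-integral powers of the Chevalley generators define an action of
 the affine Weyl group that fixes every $D_j$ (Theorem \ref{th:weyl}).
\item For every affine type, twisted or not, there are hierarchies of
 strictly commuting polynomial operators $D_j$ with this symmetry
 (Corollary \ref{cor:painleve}).
\end{enumerate}
The central terms form a closed two-form on the space of times.
They do not affect the Heisenberg equations of frame-independent observables,
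and they can be removed locally.
We do not prove that they can always be removed globally.

\section{Loop algebras and irregular types}
\label{sec:loop}

In this section we shall fix notation and
introduce the weight attached to an irregular type.

\subsection{Twisted loop algebra}

Let $\g$ be a complex simple Lie algebra with adjoint group $G$.
Set $\bra a,b\ket=\frac12\tr(\ad a\,\ad b)$.
Let $\sigma$ be an automorphism of $\g$ of finite order.
For $k\in\Q$ set $\g_k=\{a\in\g\mid\sigma a=e^{2\pi ik}a\}$, and define
\[
 L=L(\sigma)=\bigoplus_{k\in\Q}\g_kz^k .
\]
We call $k$ the {\em degree}.
A hat on $L$ or on a subspace of $L$ denotes the completion in positive degrees.
The coefficient of $dz/z$ in a one-form is denoted by $\Res$.

In an algebra over $\C[\hbar]$ we write $\{u,v\}=(uv-vu)/\hbar$.
At $\hbar=0$ this becomes the Poisson bracket.
Let $U=U(\sigma)$ be the $\C[\hbar]$-algebra generated by the vector space $L$
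with the relations
\begin{equation}
 \{a,b\}=[a,b]+(1-\hbar)\Res\bra da,b\ket ,
 \label{eq:U}
\end{equation}
both sides being multiplied by $\hbar$.
For $\hbar\in\C^\times$ this is the enveloping algebra of an affine Lie algebra
at the level $-h^\vee+h^\vee/\hbar$, where $h^\vee$ is the dual Coxeter number.
Every non-critical level occurs.

\subsection{Irregular types and their times}

Let $\ft$ be a $\sigma$-stable Cartan subalgebra of $\g$.
An {\em irregular type} is an element $Q=\sum_{j>0}Q_jz^{-j}$ of $L$
with all $Q_j\in\ft$.
The exponential part of any formal connection has this form for a suitable $\sigma$,
which records the ramification \cite{BV,BY}.

Fix an irregular type.
For a root $\alpha$ of $(\g,\ft)$, let $r_\alpha$ be the largest $j$ with
$\alpha(Q_j)\ne0$, and set $r_\alpha=0$ if there is no such $j$.
We keep the numbers $r_\alpha$ fixed and let $Q$ vary.
Let $\fT$ be the finite dimensional space of irregular types $X$ such that
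$\alpha(X_j)=0$ whenever $j>r_\alpha$. Set
\[
 T=\{\,Q\in\fT\mid\alpha(Q_{r_\alpha})\ne0\ \text{whenever}\ r_\alpha>0\,\}.
\]
This is the space of admissible deformations \cite{Bo2}.
Its coordinates are the {\em irregular times}.
For $X\in\fT$ and $a\in L$ set $\chi_X(a)=\Res\bra dX,a\ket$.

For $r>0$ let $\g^r$ be the sum of the root spaces with $r_\alpha=r$.
Let $\g^0=\fl$ be the sum of $\ft$ and the root spaces with $r_\alpha=0$.
Then $\fl$ is a Levi subalgebra which commutes with $\fT$.
The decomposition $\g=\bigoplus_r\g^r$ is orthogonal and $\sigma$-stable.
Since $r_{\alpha+\beta}\leqq\max(r_\alpha,r_\beta)$, we have
\begin{equation}
 [\g^0,\g^r]\subset\g^r,\qquad
 [\g^r,\g^{r'}]\subset\bigoplus_{r''\leqq\max(r,r')}\g^{r''}.
 \label{eq:ultra}
\end{equation}
Let $L=\bigoplus_rL^r$ be the corresponding decomposition,
and set $W=\bigoplus_{r>0}L^r$.

\subsection{Weights}

An element $a=a_0z^k$ of $L^r$ is called {\em homogeneous}.
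We define its {\em weight} by
\[
 w(a)=r/2-k .
\]
The weights lie in a discrete subgroup of $\Q$,
and the weight spaces are finite dimensional.
For homogeneous $a,b\in W$, set $\omega_X(a,b)=\chi_X([a,b])$
if $w(a)+w(b)=0$, and $\omega_X(a,b)=0$ otherwise.

\begin{lemma}
\label{lem:weights}
Let $a\in L^r$ and $b\in L^{r'}$ be homogeneous, and let $X\in\fT$.
Set $s=w(a)+w(b)$.
\begin{enumerate}
\item If $rr'=0$, then $[a,b]$ has weight $s$.
 If $rr'>0$, then $[a,b]$ is a sum of terms of weight less than $s$.
\item $\chi_X([a,b])$ and $\Res\bra da,b\ket$ vanish if $s<0$.
 If $s=0$, the first vanishes unless $r=r'>0$,
 and the second vanishes unless $r=r'=0$.
\item For $Q\in T$, the form $\omega_Q$ pairs
 the weight spaces of $W$ of opposite weights perfectly.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:ultra}.
For $a=a_0z^k$ and $b=b_0z^l$ we have
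\[
 \chi_X([a,b])=-(k+l)\bra[X_{k+l},a_0],b_0\ket,\qquad
 \Res\bra da,b\ket=k\,\delta_{k+l,0}\bra a_0,b_0\ket .
\]
Both vanish unless $r=r'$, and then $s=r-k-l$.
The first can be non-zero only if $0<k+l\leqq r$. This proves (2).
The third statement holds because $\ad Q_r$ is invertible on $\g^r$.
\end{proof}

Let $\m$ (resp.\ $\p$) be the span of the elements of
negative (resp.\ non-positive) weight.
Then
\[
 \p=\fl_0\oplus V\oplus\m,\qquad \fl_0=\fl\cap\g_0,
\]
where $V$ is the weight zero part of $W$.
By Lemma \ref{lem:weights}, $\p$ is a subalgebra, $\m$ is an ideal of $\p$,
$[V,V]\subset\m$, and
\begin{equation}
 \chi_X([\p,\m])=0\quad\text{for }X\in\fT .
 \label{eq:char}
\end{equation}
The subalgebra $V\oplus\m$ lies in positive degrees.
The subalgebra $\fl_0$ is reductive in $\g$.

\subsection{Formal connections}

Let $A\in\hat L\,dz/z$. We write $A^g=g^{-1}Ag+g^{-1}dg$ and
$d_A\xi=d\xi+[A,\xi]$.
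We say that $A$ is {\em adapted} to $Q\in T$ if
$\Res\bra A,e\ket=\chi_Q(e)$ for all $e\in\m$.
For example, every {\em normal form}
\begin{equation}
 dQ+(\Lambda+b)\,dz/z,\qquad
 \Lambda\in\fl_0,\quad b\in\hat L^0\ \text{of positive degree},
 \label{eq:normal}
\end{equation}
is adapted to $Q$.
The element $\Lambda$ is the exponent of formal monodromy.
It is {\em non-resonant} if $k+\ad\Lambda$ is invertible on $\fl\cap\g_k$
for all $k\ne0$.

\begin{lemma}
\label{lem:normal}
Let $A$ be adapted to $Q\in T$.
\begin{enumerate}
\item There is $g\in\exp(V\oplus\hat\m)$ such that $A^g$ has the form
 \eqref{eq:normal}.
\item Assume that $\Lambda$ is non-resonant.
 If $X\in\fT$ and $\xi\in\hat L$ satisfy
 $\Res\bra d_A\xi,e\ket=\chi_X(e)$ for all $e\in\m$,
 then $g^{-1}\xi g\in X+\hat\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $\varphi=\Res\bra A-dQ,\,\cdot\,\ket$ vanishes on $\m$. Set
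\[
 c(\xi,\eta)=\Res\bra d_A\xi,\eta\ket
 =\Res\bra d\xi,\eta\ket+\chi_Q([\xi,\eta])+\varphi([\xi,\eta]).
\]
By Lemma \ref{lem:weights} this is zero if $w(\xi)+w(\eta)<0$.

(1) The gauge transformation $e^\xi$ adds
$\sum_{j\geqq0}c(\xi,(\ad\xi)^j\eta)/(j+1)!$ to $\varphi(\eta)$.
Hence $\exp(V\oplus\hat\m)$ preserves the adapted forms.
Let $\xi\in W$ have weight $-s\leqq0$, and let $\eta\in W$ have weight at most $s$.
Then the added term is $\omega_Q(\xi,\eta)$.
Therefore we can annihilate $\varphi$ on the weight spaces of $W$ successively,
in increasing order of $s$.
The product of these gauge transformations converges, and the result is
\eqref{eq:normal}.

(2) By \eqref{eq:char} we may assume that $g=1$.
Then $d_AX=dX$, so that $c(\xi-X,\m)=0$.
On pairs of opposite non-zero weights, $c$ is the direct sum of
$\omega_Q$ on $W$ and $\bra(k+\ad\Lambda)\,\cdot\,,\,\cdot\,\ket$ on $L^0$.
This pairing is perfect.
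Hence the highest weight occurring in $\xi-X$ is not positive.
\end{proof}

\section{The Whittaker module and its contraction}
\label{sec:module}

In this section we shall prove the vanishing result
on which the quantization depends.

\subsection{Filtration}
\label{sec:filtration}

Set $R=\C[T][\hbar]$ and $U_T=\C[T]\otimes U$.
From now on $Q$ denotes the variable point of $T$, and $\omega=\omega_Q$.
For $a\in L$ set $\tilde a=a-\chi_Q(a)\in U_T$. Then
\begin{equation}
 \{\tilde a,\tilde b\}
 =\widetilde{[a,b]}+\chi_Q([a,b])+(1-\hbar)\Res\bra da,b\ket .
 \label{eq:shifted}
\end{equation}
Define the {\em Whittaker module} by $N=U_T/U_T\tilde\m$.
The derivations $\{p,\,\cdot\,\}$ with $p\in\p$ preserve $U_T\tilde\m$.
They make $N$ a $\p$-module.

Let $N_{\leqq n}$ be the $R$-span of the products
$\tilde a_1\cdots\tilde a_j$ of total weight at most $n$.
By Lemma \ref{lem:weights}, reordering such a product
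does not increase its weight.
Choose a homogeneous basis of $L$, ordered so that $\m$ comes last.
By the Poincar\'e--Birkhoff--Witt (PBW) theorem,
the ordered monomials of weight at most $n$ with no factor in $\m$
form an $R$-basis of $N_{\leqq n}$.
In particular $N_{\leqq n}=0$ for $n<0$.
Moreover $\{p,N_{\leqq n}\}\subset N_{\leqq n+w(p)}$.

Let $\bar U$ be the graded $R$-algebra defined by
the terms of top weight in \eqref{eq:shifted}.
It is generated by $L$ with the relations
\begin{equation}
 \{a,b\}=
 \begin{cases}
  [a,b]+(1-\hbar)\Res\bra da,b\ket & \text{if $a,b\in L^0$},\\
  [a,b] & \text{if $a\in L^0$, $b\in W$},\\
  \omega(a,b) & \text{if $a,b\in W$}.
 \end{cases}
 \label{eq:contracted}
\end{equation}
Comparing PBW bases, we find that $\gr N$ is $\bar N=\bar U/\bar U\m$,
compatibly with the operators $\{p,\,\cdot\,\}$.

The part $B=N_{\leqq0}=\bar N_0$ is the $R$-algebra generated by $\fl_0\oplus V$
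with the relations \eqref{eq:contracted}.
It acts on $N$ and $\bar N$ by right multiplication.
Let $\mathcal W(V)\subset B$ be the Weyl algebra generated by $V$.
For $l\in\fl_0$ there is a unique symmetrized quadratic element
$q_V(l)\in\mathcal W(V)$ such that $l-q_V(l)$ commutes with $V$.
The elements $l-q_V(l)$ generate a copy of the homogenized enveloping algebra
$U_\hbar(\fl_0)$, and
\begin{equation}
 B=U_\hbar(\fl_0)\otimes_{\C[\hbar]}\mathcal W(V).
 \label{eq:B}
\end{equation}
Denote the center of this copy of $U_\hbar(\fl_0)$ by $\cZ$.
The center of $B$ is $\C[T]\otimes\cZ$.

\subsection{An inner grading operator}

We shall combine the oscillator construction with the Sugawara construction.
The following identity accounts for the twist by $\sigma$.
Set $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$,
and $\saw{x}=0$ for $x\in\Z$.

\begin{lemma}
\label{lem:trace}
Fix $r\geqq0$ and $c\in\Q$.
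For $a_0\in\fl\cap\g_n$ and $b_0\in\fl\cap\g_{-n}$,
let $t_k$ be the trace of $\ad b_0\,\ad a_0$ on $\g^r\cap\g_k$. Then
\[
 \frac12\sum_{k\in\Q}\bigl(\sgn(k-c+n)-\sgn(k-c)\bigr)t_k
 =n\tr_{\g^r}(\ad a_0\,\ad b_0)-\ell_{r,c}([a_0,b_0]),
\]
where $\ell_{r,c}(y)=\sum_{k\in\Q/\Z}\saw{k-c}\tr_{\g^r\cap\g_k}(\ad y)$
is a character of $\fl_0$.
\end{lemma}

\begin{proof}
The numbers $t_k$ have period one, and
\[
 \tfrac12\textstyle\sum_{j\in\Z}\bigl(\sgn(x+j+n)-\sgn(x+j)\bigr)
 =n-\saw{x+n}+\saw{x}.
\]
Hence the left-hand side equals
$\sum_{k\in\Q/\Z}\bigl(nt_k-\saw{k-c}(t_{k-n}-t_k)\bigr)$.
Finally $t_{k-n}-t_k$ is the trace of $\ad[a_0,b_0]$ on $\g^r\cap\g_k$.
\end{proof}

Call a graded $\bar U$-module {\em bounded} if it has no $\hbar$-torsion
and its weights are bounded below.

\begin{lemma}
\label{lem:E}
Every bounded module carries an $R$-linear operator $\cE$ of weight zero with
\[
 \{\cE,a\}=w(a)\,a\quad\text{for homogeneous }a\in L .
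\]
These operators commute with all homomorphisms of bounded modules,
including those which shift the weights.
\end{lemma}

\begin{proof}
We shall construct $\cE$ as a universal infinite sum of elements of $\bar U$,
only finitely many of which act non-trivially on a given vector.

First we separate $L^0$ from $W$.
Choose homogeneous bases $e_i,e^i$ of $R\otimes W$ with
$\omega(e^i,e_j)=\delta_{ij}$.
For a homogeneous infinitesimally symplectic operator $\Phi$ on $W$, set
\[
 q(\Phi)=\tfrac12\textstyle\sum_i{:}(\Phi e_i)e^i{:},\qquad
 {:}xy{:}=\tfrac12(xy+yx)+\tfrac\hbar2\sgn(w(x))\,\omega(x,y).
\]
Then $\{q(\Phi),y\}=\Phi y$ for $y\in W$.
Let $\Sigma$ be the operator $\sgn(w)$ on $W$.
If $\Phi$ has finite rank, the symmetrized quadratic element attached to $\Phi$ is
$q(\Phi)+\frac\hbar4\tr(\Sigma\Phi)$.
Symmetrization commutes with brackets by quadratic elements.
Approximating $\Phi'$ by operators of finite rank, we therefore obtain
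\[
 \{q(\Phi),q(\Phi')\}=q([\Phi,\Phi'])+\tfrac\hbar4\tr([\Sigma,\Phi]\Phi').
\]
Take $\Phi=\ad a$ and $\Phi'=\ad b$, where $a=a_0z^n$ and $b=b_0z^{-n}$
lie in $L^0$.
By Lemma \ref{lem:trace} with $c=r/2$, the last term equals
\[
 -\frac\hbar2\sum_{r>0}
 \bigl(n\tr_{\g^r}(\ad a_0\,\ad b_0)-\ell_{r,r/2}([a_0,b_0])\bigr).
\]
Extend $\ell_{r,r/2}$ by zero to the non-zero degrees of $L^0$, and set
\[
 J(a)=a-q(\ad a)-\tfrac\hbar2\textstyle\sum_{r>0}\ell_{r,r/2}(a)
 \qquad(a\in L^0).
\]
These operators commute with $W$, so that
$\{J(a),J(b)\}=\{a,b\}-\{q(\ad a),q(\ad b)\}$.
Since $\sum_{r\geqq0}\tr_{\g^r}(\ad a_0\,\ad b_0)=2\bra a_0,b_0\ket$, we get
\begin{equation}
\begin{split}
 \{J(a_0z^n),J(b_0z^{n'})\}
 &=J([a_0,b_0]z^{n+n'})\\
 &\quad+n\,\delta_{n+n',0}
 \bigl(\bra a_0,b_0\ket-\tfrac\hbar2\tr_\fl(\ad a_0\,\ad b_0)\bigr).
\end{split}
 \label{eq:JJ}
\end{equation}

Second we apply the Sugawara construction to $J$.
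For each $k$ let $u^i$ and $u_i$ be dual bases of
$\fl\cap\g_k$ and $\fl\cap\g_{-k}$. Set
\[
 \mathsf S=\tfrac12\textstyle\sum_k(1+\sgn k)\sum_iJ(u_iz^{-k})J(u^iz^k).
\]
It commutes with $J(\fl_0)$.
Let $a=a_0z^n$ with $n\ne0$, and put
$P_k=\sum_iJ([a_0,u_i]z^{n-k})J(u^iz^k)$.
From \eqref{eq:JJ} and the invariance of $\bra\,,\ket$ we obtain
\[
 \{J(a),\mathsf S\}
 =nJ(a_0'z^n)+\tfrac12\textstyle\sum_k\bigl(\sgn k-\sgn(k-n)\bigr)P_k ,
\]
where $\bra a_0',b_0\ket=\bra a_0,b_0\ket-\frac\hbar2\tr_\fl(\ad a_0\,\ad b_0)$.
The coefficient of $P_k$ is invariant under $k\mapsto n-k$,
and $P_{n-k}$ is $-P_k$ with the two factors interchanged.
Hence the finite sum equals $\frac\hbar2J(a_0''z^n)$, where
\[
 a_0''=\tfrac12\textstyle\sum_k\bigl(\sgn k-\sgn(k-n)\bigr)\sum_i[[a_0,u_i],u^i].
\]
In the notation of Lemma \ref{lem:trace} with $r=c=0$, we have
$\sum_i\bra[[a_0,u_i],u^i],b_0\ket=t_{k-n}$.
Write $\ell_{0,0}=\bra y,\,\cdot\,\ket$ with $y$ in the center of $\fl_0$.
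The lemma gives $na_0'+\frac\hbar2a_0''=na_0-\frac\hbar2[y,a_0]$.
Therefore $\{\mathsf S-\frac\hbar2J(y),J(a)\}=w(a)J(a)$ for all homogeneous $a\in L^0$.

Finally regard $w$ as an infinitesimally symplectic operator on $W$.
Then $\cE=\mathsf S-\frac\hbar2J(y)+q(w)$ has the required bracket with $W$
and with all $J(a)$, and hence with $L$.
\end{proof}

\subsection{Invariants and cocycles}

A linear map $c:\p\to N$ is a {\em cocycle} if
$c([p,p'])=\{p,c(p')\}-\{p',c(p)\}$.
We say that it has {\em weight at most $n$} if
$c(p)\in N_{\leqq n+w(p)}$ for all homogeneous $p$.

\begin{lemma}
\label{lem:vanishing}
\begin{enumerate}
\item The $\p$-invariant part of $N$ is $\C[T]\otimes\cZ$.
\item Let $c$ be a cocycle of finite weight which vanishes on $\fl_0$.
 Then there is $u\in N$ with $c(p)=\{p,u\}$ for all $p\in\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $C=\cE\cdot1\in\bar N_0=B$.
Since $\cE$ commutes with both the left and the right action of $B$,
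the element $C$ is central in $B$.
By Lemma \ref{lem:E},
\begin{equation}
 \cE u=\hbar nu+uC\quad\text{for }u\in\bar N_n .
 \label{eq:Eu}
\end{equation}

(1) Let $u\in\bar N_n$ be the leading term of an invariant.
Then $\m u=0$, so $1\mapsto u$ defines an endomorphism of the left module $\bar N$.
Hence $\cE u=Cu$. Since $u$ commutes with $B$, this equals $uC$.
By \eqref{eq:Eu} we have $nu=0$.
Thus every invariant lies in $B$, and then in its center.

(2) Suppose that $c$ has weight at most $n$, where $n>0$.
Let $\bar c(p)\in\bar N_{n+w(p)}$ be its leading part.
Let $\bar P\subset\bar U$ be the $R$-subalgebra generated by $\p$.
It acts on $\bar N$ from the right through $B=\bar P/\bar P\m$.
The cocycle identity shows that $\bar c$ extends to
an $R$-linear derivation $\bar P\to\bar N$.
Take a symbol $\eps$ of weight $n$.
The left $\bar U$-module $\bar N\oplus\bar U\eps$ becomes
a graded $(\bar U,\bar P)$-bimodule by the rule
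\begin{equation}
 p\,\eps-\eps\,p=\bar c(p)\qquad(p\in\p).
 \label{eq:eps}
\end{equation}
Let $\cM$ be its tensor product with $B$ over $\bar P$.
Since $\bar U$ is free over $\bar P$, we have an exact sequence of
$(\bar U,B)$-bimodules
\[
 0\to\bar N\to\cM\to\bar N\to0,\qquad\eps\mapsto1 .
\]
In particular $\cM$ is bounded.
For $v\in\cM$ of weight $s$ set $\Delta v=\cE v-vC-\hbar sv$.
Then $\Delta$ is a bimodule endomorphism,
and by \eqref{eq:Eu} it vanishes on the submodule $\bar N$.
The element $\bar u=\cE\eps-\eps C$ lies in this submodule,
and $\Delta\eps=\bar u-\hbar n\eps$.
Applying $\Delta$ to \eqref{eq:eps} and dividing by $\hbar$, we obtain
\[
 \{p,\bar u\}=n\,\bar c(p).
\]
In particular $\bar u$ is $\fl_0$-invariant.
Since $\fl_0$ acts semisimply on $N$,
we can lift $\bar u/n$ to an $\fl_0$-invariant $u\in N_{\leqq n}$.
The cocycle $c-\{\,\cdot\,,u\}$ vanishes on $\fl_0$ and has smaller weight.

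After finitely many such steps we may assume that $c$ has weight at most $0$.
Then $c$ vanishes on $\fl_0\oplus\m$ and maps $V$ into $B$.
Moreover $\{v,c(v')\}=\{v',c(v)\}$ for $v,v'\in V$.
By \eqref{eq:B} and symmetrization, $B$ is a space of polynomials in $V$,
on which the operators $\{v,\,\cdot\,\}$ act as the partial derivatives.
The Poincar\'e lemma gives $u\in B$ with $c(v)=\{v,u\}$.
Since $c$ is $\fl_0$-equivariant,
we may replace $u$ by its $\fl_0$-invariant component.
Then $c=\{\,\cdot\,,u\}$ on all of $\p$.
\end{proof}

\section{Quantum Hamiltonians of irregular times}
\label{sec:local}

In this section we shall construct the local Hamiltonians.
The symplectic form of $V$ depends on $Q$,
so we must first say how $V$ moves with the times.
For $X\in\fT$, define $\theta_X:\p\to\C[T]\otimes V$ by
\[
 \theta_X=\tfrac12(\ad Q_r)^{-1}\ad X_r\ \text{ on }V\cap L^r,\qquad
 \theta_X=0\ \text{ on }\fl_0\oplus\m .
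\]
It commutes with $\ad\fl_0$ and satisfies
\begin{equation}
 \omega(\theta_Xv,v')+\omega(v,\theta_Xv')=\omega_X(v,v')=\partial_X\omega(v,v')
 \qquad(v,v'\in V).
 \label{eq:theta}
\end{equation}
Hence there is a derivation $\nabla_X$ of $B$ which equals $\partial_X$ on $R$
and $\theta_X$ on $\fl_0\oplus V$.
On the root space of $\alpha$, the one-form $\theta$ is
$\frac12d\log\alpha(Q_{r_\alpha})$. Therefore $\nabla$ is flat.
The element $\nabla_Xq_V(l)$ is symmetrized quadratic and commutes with $V$,
so it vanishes. Thus $\nabla_X\cZ=0$.

\begin{theorem}[local Hamiltonians]
\label{th:local}
There is a linear map $X\mapsto H_X$ from $\fT$ to $U_T$
such that the operators $D_X=\hbar\partial_X+H_X$ have the following properties.
All congruences are modulo $U_T\tilde\m$.
\begin{enumerate}
\item $\{D_X,\tilde p\}\equiv\theta_X(p)$ for all $p\in\p$.
 In particular $\{D_X,\tilde\m\}\equiv0$ and $\{D_X,\cZ\}\equiv0$.
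\item Property {\upshape(1)} determines the class of $H_X$ in $N$
 up to $\C[T]\otimes\cZ$.
\item $\{D_X,D_{X'}\}\equiv\Omega(X,X')$,
 where $\Omega$ is a closed algebraic two-form on $T$ with values in $\cZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\{D_X,\tilde p\}=-\chi_X(p)-\{p,H_X\}$.
Thus (1) is the equation $\{p,H_X\}=-c(p)$ in $N$, where $c=\chi_X+\theta_X$.
Let us check that $c$ is a cocycle.
If one argument lies in $\m$, both sides of the cocycle identity vanish,
by \eqref{eq:char} and because $\{\m,B\}=0$ in $N$.
If one argument lies in $\fl_0$, the identity holds because
$c$ is $\fl_0$-equivariant and vanishes on $\fl_0$.
If both arguments lie in $V$, the identity is \eqref{eq:theta}.
The cocycle $c$ has finite weight, since it takes values in $B$
and vanishes on almost all weight spaces.
Now (1) and (2) follow from Lemma \ref{lem:vanishing}.

By (1), the derivation $\{D_X,\,\cdot\,\}$ of $U_T$ preserves $U_T\tilde\m$.
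It therefore acts on $N$, and its restriction to $B$ is $\nabla_X$.
The element
\[
 \{D_X,D_{X'}\}=\partial_XH_{X'}-\partial_{X'}H_X+\{H_X,H_{X'}\}
\]
lies in $U_T$.
By the Jacobi identity and the flatness of $\nabla$,
its class $\Omega(X,X')$ in $N$ is $\p$-invariant.
By Lemma \ref{lem:vanishing} (1) this class lies in $\C[T]\otimes\cZ$.
The Jacobi identity for three operators $D_X$ gives $d\Omega=0$.
\end{proof}

The proof of Lemma \ref{lem:vanishing} computes $H_X$ in finitely many steps.
It divides only by rational numbers and by the leading coefficients
$\alpha(Q_{r_\alpha})$.

\begin{example}[double pole]
Let $\sigma=1$ and $Q=Q_1z^{-1}$ with $Q_1$ regular.
Then $\m=z\g[z]$, $\fl_0=\ft$, and $V=0$.
Choose root vectors with $\bra e_\alpha,e_{-\alpha}\ket=1$. We can take
\[
 H_X=X_1z^{-1}-\frac12\sum_\alpha\frac{\alpha(X_1)}{\alpha(Q_1)}\,e_\alpha e_{-\alpha}.
\]
For $a\in\ft$, the two terms contribute $(1-\hbar)\bra X_1,a\ket$ and
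$\hbar\bra X_1,a\ket$ to $\{az,H_X\}$.
For a root vector $a$ their contributions cancel.
This is the operator underlying the Casimir connection \cite{FMTV,MTL}.
\end{example}

\begin{example}[a ramified pole]
Let $\g=\mathfrak{sl}_2$ with standard basis $e,h,f$,
and let $\sigma$ interchange $e$ and $f$.
For $Q=t\,hz^{-1/2}$, the subalgebra $\m$ is the part of positive degree,
and $\fl_0=V=0$. We can take
\[
 D=\hbar\frac{\partial}{\partial t}+hz^{-1/2}-\frac{(e+f)^2}{4t}.
\]
\end{example}

\begin{remark}[conformal blocks]
By Theorem \ref{th:local} (1), the formula $u\mapsto\hbar\partial_Xu-uH_X$
defines an $\hbar$-connection on $N$.
It commutes with the left action of $L$,
and its curvature is a right multiplication by elements of $\cZ$.
Hence it passes to the spaces of coinvariants of such modules
on a curve of any genus.
Below we shall study the classical limit only in genus zero.
\end{remark}

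\section{Quantization of isomonodromic deformations}
\label{sec:global}

In this section we shall let the local Hamiltonians act
on a finite dimensional configuration space and compute their classical limit.

\subsection{Global data}
\label{sec:data}

Let $\nu$ be a diagram automorphism of $\g$, possibly the identity,
of order $|\nu|$.
The loop algebra $L(\nu)$ has Chevalley generators $E_i,F_i$ $(0\leqq i\leqq l)$
for a generalized Cartan matrix $[a_{ij}]$ of affine type.
Every affine type occurs in this way \cite[Chapters 7 and 8]{Kac}.
We choose the generators so that $F_0$ has degree $1/|\nu|$ and
$F_1,\ldots,F_l$ are constant.
Let $\h$ be the Cartan subalgebra of $\g^\nu$,
and $\fb$ its Borel subalgebra containing $E_1,\ldots,E_l$.
Let $\n\subset L(\nu)$ be the subalgebra generated by all the $F_i$.

Let $x\in\h$ be a rational element such that
every $z^{\ad x}F_i$ has non-negative degree.
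Set $\sigma=\nu\,e^{2\pi i\ad x}$.
Every automorphism of finite order is conjugate to one of this form
\cite[Theorem 8.6]{Kac}.
We identify $L(\nu)$ with $L(\sigma)$ by $a\mapsto z^{\ad x}a$,
and $U(\sigma)$ with $U(\nu)$ by
\[
 z^{\ad x}a\longmapsto a-(1-\hbar)\Res\bra x,a\ket\,dz/z .
\]
At $\hbar=0$ this is the gauge transformation by $z^{-x}$.
The part of $L(\sigma)$ of positive degree lies in $\n$.
In particular so does $V\oplus\m$.

Let $z_0=0,z_1,\ldots,z_n$ be distinct points of $\C$,
with chosen roots $z_a^{1/|\nu|}$.
At $z_0$ we use the loop algebra $L_0=L(\nu)$.
At $z_a$ with $a\geqq1$ we use the untwisted loop algebra $L_a$
in the coordinate $\zeta_a=z-z_a$.
At each point choose an element $x_a$ as above and an irregular type,
which may be zero.
The objects of the preceding sections receive the subscript $a$.
The space of times is
\[
 \TT=T_0\times\cdots\times T_n\times\{(z_1^{1/|\nu|},\ldots,z_n^{1/|\nu|})\}.
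\]
Its local coordinates $t_j$ are the linear coordinates of the $\fT_a$
and the positions $z_1,\ldots,z_n$.

Set $\fL=\bigoplus_a\hat L_a$, and let $\Res$ now denote the sum of the residues
at $z_0,\ldots,z_n$.
Let $\mathbf U$ be the algebra generated by $\fL$ with the relations \eqref{eq:U}.
Define the pro-algebraic groups
\[
 K=\exp(\hat\n)\times\prod_{a\geqq1}G[[\zeta_a]],\qquad
 M=\prod_a\exp(\hat\m_a)\subset K ,
\]
and let $\fk$ be the Lie algebra of $K$.

A $\g$-valued function or one-form is called {\em global} if
it is rational in $z^{1/|\nu|}$, has monodromy $\nu$ around $0$,
and has poles only over $z_0,\ldots,z_n,\infty$.
We embed the global functions in $\fL$ by their expansions.
Let $\fo$ consist of the global functions which are regular at $\infty$
with value in $\fb$.
Partial fractions give
\[
 \fL=\fo\oplus\fk,\qquad\eta=\eta_\fo+\eta_\fk .
\]
The cocycle $\Res\bra da,b\ket$ vanishes on $\fk$, and also on $\fo$
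by the residue theorem.
A parameter $\mu\in\h$ defines a character $\mu(o)=\bra\mu,o(\infty)\ket$ of $\fo$.

\subsection{Differential operators on $K$}
\label{sec:rho}

Functions on open subsets of $K$ are always assumed to be holomorphic
and to factor through a finite dimensional quotient.
For $\xi\in\fL$ and $k\in K$, put $\eta=k\xi k^{-1}$ and define
\begin{equation}
\begin{split}
 (\rho_\mu(\xi)\psi)(k)
 &=\hbar\frac{d}{ds}\psi\bigl(e^{s\eta_\fk}k\bigr)\Big|_{s=0}\\
 &\quad+\bigl(\mu(\eta_\fo)+(1-\hbar)\Res\bra k^{-1}dk,\xi\ket\bigr)\psi(k).
\end{split}
 \label{eq:rho}
\end{equation}
This is the usual coinduced representation of $\mathbf U$.
Indeed, $\eta+(1-\hbar)\Res\bra k^{-1}dk,\xi\ket$ is
the adjoint action of $k$ on $\xi$ in the central extension of $\fL$,
and the relations \eqref{eq:U} follow from the identity
\[
 \{\eta_\fk,\eta'\}-\{\eta'_\fk,\eta\}-\{\eta_\fk,\eta'_\fk\}
 =\{\eta,\eta'\}-\{\eta_\fo,\eta'_\fo\}
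\]
together with $\mu([\fo,\fo])=0$.
The subalgebra $\fk$ acts by right translations.

We verify identities of operators for $\hbar\in\C^\times$.
They then hold polynomially in $\hbar$.
To a function $\psi$ near $1\in K$ we attach the functional
$\Psi(u)=(\rho_\mu(u)\psi)(1)$ on $\mathbf U$. It satisfies
\begin{equation}
 \Psi(ou)=\mu(o)\Psi(u)\qquad(o\in\fo).
 \label{eq:equivariant}
\end{equation}
By the PBW theorem, a functional with this property is determined by
its restriction to the subalgebra generated by $\fk$.
That restriction is the Taylor series of $\psi$.
The operator $\rho_\mu(\xi)$ replaces $\Psi(u)$ by $\Psi(u\xi)$.

We next recall the KZ operators in this setting.
For $a\geqq1$ let $\tau_a$ be the derivation $d/d\zeta_a$ of the summand $\hat L_a$,
extended to $\mathbf U$.
Let $v_a$ be the vector field $k_a\mapsto dk_a/d\zeta_a$ on $K$,
and set $\delta_a=\partial/\partial z_a+v_a$.
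With dual bases $u_i,u^i$ of $\g$, define
\[
 D_{z_a}=\hbar\delta_a-\rho_\mu(\mathsf S_a),\qquad
 \mathsf S_a=\sum_{j\geqq0}\sum_i(u_i\zeta_a^{-1-j})(u^i\zeta_a^{j}).
\]
Only finitely many terms act non-trivially on a given function.

\begin{lemma}
\label{lem:KZ}
The operators $D_{z_a}$ commute with $\rho_\mu(\fL)$ and with each other.
\end{lemma}

\begin{proof}
Let $o$ be a global function depending on the positions.
The $z_a$-derivative of its expansion is the expansion of
$\partial o/\partial z_a$ plus $\tau_ao$.
It follows that the functional
$u\mapsto\partial\Psi(u)/\partial z_a+\Psi(\tau_au)$
again satisfies \eqref{eq:equivariant}.
Its restriction to $\fk$ shows that it is attached to $\delta_a\psi$.
Therefore $\{\hbar\delta_a,\rho_\mu(\xi)\}=-\rho_\mu(\tau_a\xi)$.
On the other hand $\{\mathsf S_a,\xi\}=-\tau_a\xi$ by
the Sugawara relation \cite[Section 12.8]{Kac}.
This proves the first statement.
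The second holds because, for $a\ne b$, the operators $\delta_a$ and
$\rho_\mu(\mathsf S_a)$ commute with $\delta_b$ and $\rho_\mu(\mathsf S_b)$.
\end{proof}

\subsection{The phase space}

A {\em Whittaker function} is a function $\psi$ on
an $M$-stable open subset of $K\times\TT$ with
\[
 \psi(k\,e^\xi)=\exp\Bigl(\hbar^{-1}\sum_a\chi_{Q_a}(\xi_a)\Bigr)\psi(k)
 \quad\text{for }e^\xi\in M .
\]
Equivalently, $\psi$ is annihilated by all $\tilde\m_a$.
The algebras $B_a$ act on Whittaker functions.

The quotient $Y=K/M$ is finite dimensional.
It is quasi-affine, because $M$ is pro-unipotent.
The big Bruhat cells of $G$ define an open subset $Y^\circ$ of $Y$,
which is a product of an affine space and a torus.
Choose an algebraic section of $K\to Y$ over $Y^\circ$.
Restriction to the section identifies
Whittaker functions with functions on $Y^\circ\times\TT$.
Let $\mathcal D$ be the algebra generated by $\hbar$, the coordinates of $\mu$,
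the regular functions on $Y^\circ\times\TT$,
and $\hbar$ times the vector fields on $Y^\circ$.
A derivative $\hbar\partial$ along $M$ acts on the exponential factor as
multiplication by a polynomial.
Hence, for $u\in\mathbf U$, the restriction of $\rho_\mu(u)\psi$ to the section is
obtained from that of $\psi$ by an element of $\mathcal D$.

Let us describe the classical limit.
A cotangent vector at $k\in K$ is a continuous functional on $\fk$,
by right translation.
Extend it to $\fL$ by $\mu$ on $\fo$.
The extension equals $\Res\bra A,\,\cdot\,\ket$ for a unique global one-form $A$.
This form has at most a simple pole at $\infty$,
where $zA/dz$ takes a value in $\mu+[\fb,\fb]$.
Thus $T^*K$ is the space of pairs $(A,k)$.
By \eqref{eq:rho}, the symbol of $\rho_\mu(\xi)$ at $\hbar=0$ is
$\Res\bra A^k,\xi\ket$.

Consequently $\mathcal D/\hbar\mathcal D$ is the algebra of functions on
the part over $Y^\circ$ of the Hamiltonian reduction
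\[
 \mathcal P=\{\,(A,k)\mid A^{k_a}\text{ is adapted to $Q_a$ for all }a\,\}/M ,
\]
with $\mu$ and the times as parameters.
By Lemma \ref{lem:normal}, this is the space of connections $d+A$
with the prescribed irregular types, equipped with frames at the poles.
At $z_a$ the formal gauge transformation $\gamma_a=k_a\zeta_a^{-x_a}g_a$
takes $A$ to the normal form \eqref{eq:normal}.
Here $\zeta_0=z$, and $g_a$ is given by the same lemma.
The Hamiltonian flows of the $B_a$ change the frames.
We therefore call an element of $\mathcal D$ {\em frame-independent}
if it commutes with all the $B_a$.

\subsection{The quantum system}

For each time $t_j$ let $D_j$ be the corresponding operator
$\hbar\partial_X+\rho_\mu(H_X)$ with $X\in\fT_a$, or $D_{z_a}$.

\begin{theorem}[quantum isomonodromic deformation]
\label{th:global}
For any choice of the data in Section \ref{sec:data}, the following hold.
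\begin{enumerate}
\item The $D_j$ preserve the Whittaker functions.
 They act on them as $\hbar\,\partial/\partial t_j+H_j$ with $H_j\in\mathcal D$.
\item $\{D_i,D_j\}=\Omega(\partial/\partial t_i,\partial/\partial t_j)$,
 where $\Omega=\sum_a\Omega_a$ is a closed two-form with values in
 $\sum_a\cZ_a$.
 The derivations $\{D_j,\,\cdot\,\}$ preserve
 the frame-independent elements and commute on them.
\item At $\hbar=0$ the flow $\{D_j,\,\cdot\,\}$ on $\mathcal P$
 satisfies the zero curvature equation
 \begin{equation}
  \partial A/\partial t_j=d\,\Xi_j+[A,\Xi_j],\qquad\Xi_j\in\fo .
  \label{eq:Lax}
 \end{equation}
 For $t_j=z_a$ we have $\Xi_j=-(A_a)_\fo$,
 where $A_a\in\hat L_a$ is the expansion of $A/dz$.
 For an irregular time with direction $X\in\fT_a$,
 and non-resonant exponent at $z_a$, we have
 \[
  \Xi_j=\bigl(\gamma_a(X+\lambda)\gamma_a^{-1}\bigr)_\fo
  \quad\text{for some }\lambda\in(\fl_0)_a .
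 \]
\end{enumerate}
\end{theorem}

Since $\eta_\fo$ is the principal part of $\eta$,
the equations in (3) are the deformation equations of
Jimbo, Miwa, and Ueno \cite{JMU}.
The term $\lambda$ is an infinitesimal change of the frame $\gamma_a$,
and has no effect on frame-independent functions.

\begin{proof}
Statements (1) and (2) follow from Theorem \ref{th:local} and Lemma \ref{lem:KZ}.
Here we use that operators attached to different points commute,
and that each $\{D_j,\,\cdot\,\}$ preserves each $B_a$.

We prove (3) by computing on $T^*K$.
Consider the Hamiltonian vector field of the symbol of $\rho_\mu(\xi)$,
and denote derivatives along it by a dot.
By \eqref{eq:rho} and \eqref{eq:U},
\[
 \dot k\,k^{-1}=\eta_\fk,\qquad
 (A^k)\,\dot{}=d_{A^k}\xi=k^{-1}(d_A\eta)k .
\]
For any variation we have
\begin{equation}
 (A^k)\,\dot{}=k^{-1}\bigl(\dot A+d_A(\dot k\,k^{-1})\bigr)k .
 \label{eq:variation}
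\end{equation}
Hence $\dot A=d_A\eta_\fo$.

The symbol of $\rho_\mu(H_X)$ is a polynomial function of $A^{k_a}$.
Let $\xi\in L_a$ be its differential at the given point.
The preceding computation gives \eqref{eq:Lax} with $\Xi_j=(k\xi k^{-1})_\fo$.
At $\hbar=0$, Theorem \ref{th:local} (1) says that
$\Res\bra d_{A^k}\xi,e\ket=\chi_X(e)$ for $e\in\m_a$.
By Lemma \ref{lem:normal} (2), $g_a^{-1}\xi g_a$ lies in $X+\hat\p_a$.
The components in $V_a\oplus\hat\m_a$ contribute only to $\fk$.
This gives the formula for $\Xi_j$.

Finally consider $D_{z_a}$.
The differential of the symbol of $\rho_\mu(\mathsf S_a)$ is
$\xi=A^{k_a}/d\zeta_a$, for which $\eta=A_a+(dk_a/d\zeta_a)k_a^{-1}$.
Taking $v_a$ into account, we find $\dot k\,k^{-1}=-(A_a)_\fk$.
By Lemma \ref{lem:KZ}, $A^k$ is constant along the flow.
By \eqref{eq:variation}, the expansion of $A$ changes by $d_A(A_a)_\fk$.
This change is the sum of $\partial A/\partial z_a$ and $\tau_aA=d_AA_a$.
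Therefore $\partial A/\partial z_a=-d_A(A_a)_\fo$.
\end{proof}

\begin{remark}
\label{rem:flat}
If $\Omega=d\beta$ for a one-form $\beta$ with values in $\sum_a\cZ_a$,
then the operators $D_j-\beta(\partial/\partial t_j)$ commute strictly.
A holomorphic $\beta$ exists locally on $\TT$.
On an affine space contained in $\TT$ we can take $\beta$ to be polynomial.
\end{remark}

\section{Weyl group symmetries}
\label{sec:weyl}

In this section we shall show that the quantized birational Weyl group action
of \cite{Ku} consists of B\"acklund transformations of the system in
Theorem \ref{th:global}.
We exclude the trivial case where $n=0$ and the irregular type at $z_0$ is zero.

\subsection{Integral powers of $f_i$}

The generator $F_i$ is a global function, and its expansion lies in $\fk$.
Define
\[
 (f_i\psi)(k)=\hbar\frac{d}{ds}\psi(e^{sF_i}k)\Big|_{s=0}.
\]
These operators preserve the Whittaker functions and satisfy the Serre relations.

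Each $f_i$ is non-zero in $\mathcal D$, at every point of $\TT$.
This is clear if $n\geqq1$, since $F_i(z_1)\ne0$.
Suppose that $n=0$ and $f_i=0$.
Then $\chi_Q$ vanishes on the ideal of $\n$ generated by $F_i$.
Hence $z\,dQ/dz$ lies in the subalgebra generated by the $E_j$ with $j\ne i$.
That subalgebra consists of nilpotent elements, so $Q=0$, which we have excluded.

Set $h_i=\{E_i,F_i\}\in\mathbf U$.
It is the sum of a constant function in $\h$ and a scalar,
and $\{h_i,F_j\}=-a_{ij}F_j$.
Let $\mu(h_i)$ be the result of applying $\mu$ to the first summand
and keeping the second.
Define the parameters
\[
 \av_i=\mu(h_i)-\hbar\qquad(0\leqq i\leqq l).
\]
They satisfy one linear relation, given by the center of the affine Lie algebra.
Any $l$ of them, together with $\hbar$, are coordinates on the space of $(\mu,\hbar)$.
The affine Weyl group acts on this space by
$s_i(\av_j)=\av_j-a_{ji}\av_i$ and $s_i(\hbar)=\hbar$.

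The next lemma uses singular vectors in the same way as
the dynamical Weyl group does \cite{EV}.

\begin{lemma}
\label{lem:integral}
Suppose that $\av_i=-m\hbar$ with $m\in\Z_{\geqq0}$. Then
\[
 f_i^m\rho_\mu(\xi)=\rho_{s_i\mu}(\xi)f_i^m\quad(\xi\in\fL),\qquad
 f_i^mD_j(\mu)=D_j(s_i\mu)f_i^m .
\]
\end{lemma}

\begin{proof}
The Lie algebra of all global functions is $\fo\oplus\n$.
Consider its right module induced from the character $\mu$ of $\fo$,
with generator $v$.
This module is free of rank one over the enveloping algebra of $\n$.
Expansion at $\infty$ maps $\fo$ into the completed Borel subalgebra
generated by $\h$ and $E_0,\ldots,E_l$.
By the residue theorem, it carries our cocycle to
the negative of the cocycle at $\infty$.
Hence the module is the restriction of a Verma module at $\infty$.
In it we have $vF_i^mE_j=0$ for $j\ne i$, and
\[
 vF_i^mE_i=-m\hbar(\av_i+m\hbar)\,vF_i^{m-1},\qquad
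 vF_i^mh_j=(\mu(h_j)+m\hbar a_{ji})\,vF_i^m .
\]
Thus $\fo$ acts on $vF_i^m$ by the character $s_i\mu$.

It follows that $u\mapsto\Psi(F_i^mu)$ satisfies \eqref{eq:equivariant} with
$s_i\mu$ in place of $\mu$.
Its restriction to $\fk$ shows that it is attached to $f_i^m\psi$.
This proves the first identity.
The global function $F_i$ does not depend on the positions,
so $f_i$ commutes with $\delta_a$.
As an operator on $K\times\TT$ it also commutes with $\partial_X$.
The second identity follows.
\end{proof}

\begin{remark}[no pole at $\infty$]
\label{rem:nopole}
Let $\nu=1$ and $\mu=0$. Then $\av_i=-\hbar$ for $i\geqq1$.
By Lemma \ref{lem:integral}, the $D_j$ preserve the Whittaker functions
annihilated by $f_1,\ldots,f_l$.
At $\hbar=0$, the Lie algebra generated by these operators imposes the condition
that the residue of $A$ at $\infty$ vanishes.
Thus Theorem \ref{th:global} also covers connections
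which have only irregular singularities.
\end{remark}

\subsection{Non-integral powers of $f_i$}

Adjoin the operators $\hbar\,\partial/\partial t_j$ to $\mathcal D$.
The result is a finitely generated domain of polynomial growth.
Hence it and all its subalgebras are Ore domains
\cite[Lemmas 2.7 and 2.9]{Ku}.
Let $\cK$ be its skew field of fractions.
Let $\cK_i$ be the subring of the elements of $\cK$ on which $\ad f_i$ is nilpotent.

\begin{lemma}
\label{lem:nilpotent}
The ring $\cK_i$ contains all the $D_j$, and $\cK$ is its skew field of fractions.
\end{lemma}

\begin{proof}
Conjugation by the left translation $e^{sF_i}$ changes $\rho_\mu(\xi)$
polynomially in $s$.
By \eqref{eq:rho}, the degree is bounded independently of $\xi$,
because $F_i$ takes nilpotent values in $\g$.
Since $f_i$ commutes with $\partial_X$ and $\delta_a$, we get $D_j\in\cK_i$.
The ring $\cK_i$ also contains the parameters,
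the regular functions on $Y\times\TT$,
and the infinitesimal left translations by $\fk$.
All these elements generate an Ore domain.
Its skew field of fractions is $\cK$,
because $Y$ is quasi-affine and $K$ acts transitively on it.
\end{proof}

Following \cite{IM,Ku}, for a central element $\beta$ and $P\in\cK_i$ we set
\begin{equation}
 \gamma(f_i^\beta)P=\sum_{m\geqq0}\binom\beta m(\ad f_i)^m(P)\,f_i^{-m}.
 \label{eq:power}
\end{equation}
For integral $\beta$ this equals $f_i^\beta Pf_i^{-\beta}$.
The sum is polynomial in $\beta$.
Hence $\gamma(f_i^\beta)$ is an automorphism of $\cK_i$ with inverse
$\gamma(f_i^{-\beta})$.
By Lemma \ref{lem:nilpotent} it extends to $\cK$.
Let $\tilde s_i$ be the automorphism of $\cK$ which acts by $s_i$ on
the parameters and fixes the other generators.

\begin{theorem}[quantum B\"acklund transformations]
\label{th:weyl}
The automorphisms
\[
 S_i=\gamma(f_i^{\av_i/\hbar})\circ\tilde s_i\qquad(0\leqq i\leqq l)
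\]
define an action of the affine Weyl group of $[a_{ij}]$ on $\cK$.
This action fixes the times, the algebras $B_a$, and every operator $D_j$.
\end{theorem}

\begin{proof}
By \eqref{eq:power}, $S_i(D_j)-D_j$ is polynomial in $\mu$.
By Lemma \ref{lem:integral} it vanishes on the hyperplanes $\av_i=-m\hbar$
for all $m\geqq0$. Hence it is zero.
The same argument applies to the generators of $B_a$.

The relation $S_i^2=1$ follows from $s_i(\av_i)=-\av_i$.
For the braid relations we use the argument of \cite[Theorem 4.3]{Ku}.
Suppose that $i\ne j$ and that $s_is_j$ has finite order.
We can complete $\av_i,\av_j$ to a coordinate system on the parameter space
by $\hbar$ and further coordinates fixed by $s_i$ and $s_j$.
An element $P$ of $\cK$ has a value $P(\alpha)$ at the point
$\alpha=(\av_i,\av_j)=(m\hbar,m'\hbar)$
for all $(m,m')\in\Z^2$ outside a proper algebraic subset.
Outside such subsets, evaluation respects the ring operations,
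and $P$ is determined by its values on any Zariski dense set
\cite[Section 3.1]{Ku}. We have
\[
 (S_iP)(\alpha)=f_i^m\,P(s_i\alpha)\,f_i^{-m},
\]
first for the generators used in Lemma \ref{lem:nilpotent},
and then for their fractions.
The same holds for $S_j$.
Thus each side of the braid relation acts by the same substitution of $\alpha$,
followed by conjugation by a monomial in $f_i$ and $f_j$.
For $m,m'\geqq0$, the two monomials are the two sides of a Verma relation
\cite[Section 1.7]{Ku}.
For example, if $a_{ij}=a_{ji}=-1$, they are
$f_i^mf_j^{m+m'}f_i^{m'}$ and $f_j^{m'}f_i^{m+m'}f_j^m$.
The Verma relations follow from the Serre relations,
so the braid relation holds.
\end{proof}

\begin{remark}
For $j\ne i$ we have
\[
 S_i(f_j)=\sum_{m=0}^{-a_{ij}}
 \frac{\av_i(\av_i-\hbar)\cdots(\av_i-(m-1)\hbar)}{m!}\,
 \{f_i,\,\cdot\,\}^m(f_j)\,f_i^{-m}.
\]
This is Kuroki's formula for $q=1$.
At $\hbar=0$ it becomes the formula of Noumi and Yamada \cite{NY}.
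\end{remark}

\subsection{Quantum Painlev\'e hierarchies of every affine type}

Let $n=0$, and choose $x$ so that all the $F_i$ have the same degree in $L(\sigma)$.
This is the principal gradation.
The coefficient of the cyclic element $\sum_iE_i$ is regular semisimple
\cite[Chapter 14]{Kac}. Let $\ft$ be its centralizer.
The loops with values in $\ft$ form the principal Heisenberg subalgebra,
and $\ft\cap\g_0=0$.

Fix a homogeneous regular element $\Lambda_*$ of negative degree in this subalgebra.
For example, we may take $z^{-m}\sum_iE_i$ with any $m\in\Z_{\geqq0}$.
Let $\Lambda_1,\ldots,\Lambda_s$ be a homogeneous basis of its part of
degree strictly between that of $\Lambda_*$ and $0$. Set
\[
 Q=\Lambda_*+t_1\Lambda_1+\cdots+t_s\Lambda_s .
\]
Connections with these irregular types are the Lax operators of
the similarity reductions of the principal Drinfeld--Sokolov hierarchy \cite{No}.

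\begin{cor}
\label{cor:painleve}
For every generalized Cartan matrix of affine type and every $\Lambda_*$,
there are elements $H_1,\ldots,H_s$ of a Weyl algebra,
polynomial in $t_j$, $\av_i$, and $\hbar$, with the following properties.
\begin{enumerate}
\item The operators $\hbar\,\partial/\partial t_j+H_j$ commute.
\item Their classical limit is the isomonodromic system \eqref{eq:Lax}.
\item They are fixed by the quantized birational action $S_0,\ldots,S_l$ of
 the affine Weyl group.
\end{enumerate}
\end{cor}

\begin{proof}
The group $K$ is pro-unipotent, so $Y=Y^\circ$ is an affine space.
Since $\Lambda_*$ is regular, the irregular types $Q$ form an affine space
contained in $T$.
Moreover $\fl_0=0$, and hence $\cZ=\C[\hbar]$.
Restrict Theorem \ref{th:global} to this affine space.
The $f_i$ remain non-zero there, so Theorem \ref{th:weyl} restricts as well.
By Remark \ref{rem:flat}, we can remove $\Omega$ by adding to the Hamiltonians
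polynomials in the times and $\hbar$.
These polynomials are fixed by the $S_i$.
\end{proof}

\end{document}
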